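\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Si}{\Sigma}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\gr}{gr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
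\title{Hilbert series of weighted flag varieties\\ in lowest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a subtraction-free formula for the Hilbert series of a weighted flag variety, valid for all weights. We determine its denominator in lowest terms for all weights outside a fixed hypersurface, and show by an example that a hypersurface has to be excluded. We also prove a sharp lower bound for the degree of the Hilbert series of a complete intersection in a weighted flag variety, and classify the cases of equality. In particular, the weighted $G_2$ and $\Gr(2,6)$ varieties yield no Fano threefolds with canonical singularities other than the straight linear sections.
\end{abstract}

\section{Introduction}
Let $\Si=G/P_\lam\subset\PP V_\lam$ be a flag variety of dimension $d$. A coweight $\mu$ and an integer $u$ define the weighted flag variety $w\Si(\mu,u)$ of Grojnowski and Corti--Reid~\cite{CR}. Qureshi and Szendr\H{o}i~\cite[Theorem 3.1]{QS} found its Hilbert series to be
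\begin{equation}\label{qs}
P_{w\Si}(t)=\frac{\sum_{w\in W}(-1)^w\,t^{\pr{w\rho}{\mu}}\big/\big(1-t^{\pr{w\lam}{\mu}+u}\big)}{\sum_{w\in W}(-1)^w\,t^{\pr{w\rho}{\mu}}}.
\end{equation}
This expression hides much cancellation. It reads $0/0$ when $\mu$ is orthogonal to a root, as in both weighted examples of~\cite{QS}, and many of its apparent poles are not poles. In practice it is simplified by computer, one group at a time. This article carries out the cancellation in general, and then studies the Hilbert series of the varieties cut out inside $w\Si$.

We first write $P_{w\Si}$, for every $(\mu,u)$, as a sum of $\deg\Si$ terms with no signs (Theorem~\ref{positive}). Our main result, Theorem~\ref{lowest}, then puts the series in lowest terms. Its denominator is
\[
\prod_{r\ge1}\Phi_r(t)^{m_r},
\]
where $\Phi_r$ is the cyclotomic polynomial and $m_r$ is an explicit count of roots. This holds for all $(\mu,u)$ outside one hypersurface, which depends only on $G$ and $\lam$. The statement without exceptions is false, already for $\Gr(2,5)$. On the hypersurface we prove that $m_r$ bounds the pole order and give an exact criterion for equality; we have no closed formula for the order when equality fails.

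We next consider an $n$-dimensional complete intersection $X$ in a cone over $w\Si$, where $K_\Si=\Oh(-\iota)$. The degree of the rational function $P_X$ is the integer $k$ with $K_X\sim kD$. For a linear section of the straight variety it equals $\kappa=d-n-\iota$. Theorem~\ref{rigid} says that if $\kappa\ge-1$ and $X$ has canonical singularities, then $k\ge\kappa$, with equality only for straight linear sections. The range $\kappa\geq-1$ cannot be enlarged. This explains the unsuccessful searches for new Fano threefolds in~\cite{CR,QS,Q2}.

Formula~\eqref{qs} was worked out for further groups in~\cite{Q2} and for all Grassmannians by Ovcharenko~\cite{Ov}, in a form whose denominator again vanishes for singular $\mu$. The straight case is treated in~\cite{GW,Br}. Theorem~\ref{positive} is assembled from known tools: Littelmann's paths~\cite{Li}, their description by chains with bonds~\cite{De,Ch}, shellability~\cite{BW}, and the descent statistic of lecture hall partitions~\cite{SS}. The upper bound $m_r$ is an instance of Derksen's universal denominator~\cite{Der}; what is new is that it is attained. The closest precedents of Theorem~\ref{rigid} are the codimension bound of Chen--Chen--Chen~\cite{CCC} for weighted complete intersections, the computer searches of~\cite{BKZ,Q3}, which cover bounded ranges of weights, and Qureshi's recent bounds for smooth sections of weighted Grassmannians~\cite{Q4}.

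Section~\ref{conv} collects the results that we quote. The three theorems are proved in Section~\ref{main}. Sections~\ref{g2} and~\ref{grass} apply them to the $G_2$ variety and to Grassmannians.

\section{Definitions and conventions}\label{conv}

\subsection{Algebraic geometry}
All varieties are complex. For a normal projective variety $X$ with an ample $\QQ$-Cartier Weil divisor $D$, we put $P_X(t)=\sum_{m\ge0} h^0(X,mD)t^m$. The degree of a rational function is the degree of its numerator minus that of its denominator.

We identify a prime divisor over a normal $\QQ$-Gorenstein variety $Y$ with its valuation $v$, and write $A_Y(v)$ for its log discrepancy. Thus $Y$ is klt if all $A_Y(v)>0$, and canonical if all $A_Y(v)\ge1$. The Rees valuations of a maximal ideal $\mm$ are the exceptional divisors of its normalised blowup. The integral closure of $\mm^j$ consists of the $f$ with $v(f)\ge jv(\mm)$ for all of these.

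We use two forms of Grothendieck's connectedness theorem~\cite[XIII]{SGA}. An intersection of $c$ hyperplanes with an irreducible projective variety of dimension greater than $c$ is connected. A subscheme defined by $c$ equations in a normal variety of dimension $N\geq c+2$ cannot be locally disconnected by removing a closed subset of dimension less than $N-c-1$.

\subsection{Representation theory}\label{rep}
Let $G$ be a connected reductive group, with maximal torus $T$, Lie algebra $\mathfrak t$ of $T$, root system $\nabla$ and Weyl group $W$. Let $\lam$ be a dominant weight with $d=\dim\Si\ge1$. The affine cone $\widetilde\Si\subset V_\lam$ has coordinate ring $\CC[\widetilde\Si]=\bigoplus_m V_{m\lam}^*$, which is normal and Cohen--Macaulay~\cite{Ra}.

Identify $W\lam$ with the set of minimal representatives of the cosets of the stabiliser of $\lam$, and give it the Bruhat order. Then $\lam$ is the least element, and a maximal chain has the form
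\[
\bc=(\tau_0>\tau_1>\dots>\tau_d=\lam),\qquad \tau_i-\tau_{i-1}=b_i\beta_i,
\]
with $\beta_i$ a positive root and $b_i$ a positive integer, the \emph{bond} of the step. Fix a reduced word for the greatest element $\tau_0$. Each step of $\bc$ deletes a uniquely determined letter from what remains of this word. The position $l_i\in\{1,\dots,d\}$ of that letter in the original word is the \emph{label} of the step. We need three facts.
\begin{enumerate}
\item[(a)] Given a saturated chain from $\tau_0$ down to $\sigma$, and $\tau<\sigma$, exactly one saturated continuation from $\sigma$ to $\tau$ has increasing labels \cite{BW}, \cite[\S2.7]{BB}.
\item[(b)] An \emph{LS path of degree} $m\geq1$ is a chain $\sigma_1>\dots>\sigma_p$ in $W\lam$, called its support, with rational numbers $0=z_0<z_1<\dots<z_p=m$. For $1\le j<p$ one requires a saturated chain from $\sigma_j$ to $\sigma_{j+1}$ all of whose bonds $b$ satisfy $z_jb\in\ZZ$. The path has weight $\sum_j(z_j-z_{j-1})\sigma_j$. These weights are the weights of $V_{m\lam}$, with multiplicity~\cite{Li}. In degree $0$ there is one empty path.
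\item[(c)] The greatest common divisor of the bonds along a saturated chain depends only on its endpoints \cite{De,Ch}. So the condition in (b) holds for every saturated chain if it holds for one.
\end{enumerate}

\section{Weighted flag varieties}\label{main}

\subsection{Hilbert series formula}
Let $\mu$ be a one-parameter subgroup of $T$ and $u$ an integer, such that
\[
a_\tau=\pr\tau\mu+u>0\quad\text{for all }\tau\in W\lam.
\]
Then $w\Si$ is the quotient of $\widetilde\Si\setminus0$ by the action $\epsilon\mapsto\epsilon^u\mu(\epsilon)$ of $\CC^*$. A weight $\nu$ of $V_{m\lam}$ contributes $t^{\pr\nu\mu+mu}$ to $P_{w\Si}(t)$.

For a maximal chain $\bc$, consider the integer vectors $\be=(e_1,\dots,e_d)$ with $0\le e_i<b_i$. Put $\theta_i=e_i/b_i$, and set $\theta_0=\theta_{d+1}=0$, $l_0=0$, $l_{d+1}=d+1$. Define
\begin{gather*}
\Des(\bc,\be)=\{\,0\le i\le d:\ \theta_i>\theta_{i+1},\text{ or }\theta_i=\theta_{i+1}\text{ and }l_i>l_{i+1}\},\\
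\delta(\bc,\be)=\sum_{i\in\Des(\bc,\be)}a_{\tau_i}-\sum_{i=1}^de_i\pr{\beta_i}\mu .
\end{gather*}

\begin{theorem}\label{positive}
For every $(\mu,u)$, the integers $\delta(\bc,\be)$ are non-negative and
\begin{equation}\label{pos}
P_{w\Si}(t)=\sum_{\bc}\sum_{\be}\frac{t^{\delta(\bc,\be)}}{(1-t^{a_{\tau_0}})\cdots(1-t^{a_{\tau_d}})}.
\end{equation}
In particular,
\begin{equation}\label{degree}
\lim_{t\to1}(1-t)^{d+1}P_{w\Si}(t)=\sum_{\bc}\frac{b_1\cdots b_d}{a_{\tau_0}\cdots a_{\tau_d}}>0.
\end{equation}
\end{theorem}

\begin{proof}
Take a maximal chain $\bc$ and numbers
\[
0=x_0\le x_1\le\dots\le x_{d+1}=m,\qquad b_ix_i\in\ZZ\quad(1\le i\le d).
\]
They define an LS path, which follows $\tau_i$ during the interval $[x_i,x_{i+1}]$. By (c), each LS path arises in this way, with unique $x_i$, from every maximal chain containing its support. Apply (a) from the top down to the gaps in the support. It shows that exactly one of these chains has $\tau_i$ in the support whenever $l_i>l_{i+1}$. Hence LS paths correspond bijectively to the pairs $(\bc,x)$ in which $l_i>l_{i+1}$ implies $x_i<x_{i+1}$.

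Write $x_i=n_i+\theta_i$ with $n_i\in\ZZ$ and $0\le\theta_i<1$. The conditions on $x$ become $n_{i+1}-n_i\ge1$ for $i\in\Des(\bc,\be)$, and $n_{i+1}-n_i\ge0$ for the other $i$. By (b), the path contributes to $P_{w\Si}$ the power of $t$ with exponent
\[
\sum_{i=0}^d(x_{i+1}-x_i)a_{\tau_i}=\sum_{i=0}^d(n_{i+1}-n_i)a_{\tau_i}-\sum_{i=1}^de_i\pr{\beta_i}\mu.
\]
The left side is non-negative. Summing over the $d+1$ independent differences $n_{i+1}-n_i$ gives~\eqref{pos}, and \eqref{degree} follows.
\end{proof}

\begin{rmk}
For $\mu=0$ and $u=1$, formula~\eqref{degree} is Chevalley's formula for $\deg\Si$; see~\cite[Proposition 4.2]{PS}. So \eqref{pos} has exactly $\deg\Si$ terms. It also gives the Hilbert numerator of~\cite{QS} with no division:
\[
N(t)=\sum_{\bc,\be}t^{\delta(\bc,\be)}\prod_{\nu\notin\bc}\big(1-t^{\pr\nu\mu+u}\big),
\]
where $\nu$ runs over the weights of $V_\lam$ with multiplicity.
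\end{rmk}

\subsection{Lowest terms}
By~\eqref{pos}, all poles of $P_{w\Si}$ are roots of unity. For $\tau\in W\lam$ and $r\ge1$, put
\[
\nabla_\tau=\{\al\in\nabla:\pr\tau{\al^\vee}<0\},\qquad
\nabla(r)=\{\al\in\nabla: r\mid\pr\al\mu\}.
\]
The set $\nabla_\tau$ has $d$ elements. Define
\begin{equation}\label{mr}
m_r=\max\big\{1+|\nabla_\tau\cap\nabla(r)|:\ \tau\in W\lam,\ r\mid a_\tau\big\},
\end{equation}
with $m_r=0$ if $r$ divides no $a_\tau$.

Let $W_r$ be the group generated by the reflections in $\nabla(r)$. It fixes $\mu$ modulo $r$. Fix a primitive $r$-th root of unity $\zeta$. For a $W_r$-orbit $O\subset W\lam$, the residue of $a_\tau$ modulo $r$ and the numbers
\[
m_O=1+|\nabla_\tau\cap\nabla(r)|,\qquad
\pi_O=\prod_{\al\in\nabla_\tau\setminus\nabla(r)}\big(1-\zeta^{\pr\al\mu}\big)\ne0
\]
are therefore independent of $\tau\in O$. Call $O$ a \emph{top orbit} if its elements attain the maximum in~\eqref{mr}. For $x=(\nu,z)\in\mathfrak t\oplus\CC$, write $a_\tau(x)=\pr\tau\nu+z$ and $\al(x)=\pr\al\nu$, and put
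\[
\vol_O(x)=\sum_{\tau\in O}\frac1{a_\tau(x)\prod_{\al\in\nabla_\tau\cap\nabla(r)}\al(x)}.
\]
We shall see that this rational function is regular and positive at $(\mu,u)$.

\begin{theorem}\label{lowest}
\begin{enumerate}
\item[(i)] For every $(\mu,u)$, the pole of $P_{w\Si}$ at $\zeta$ has order at most $m_r$. If $m_r>0$, the order equals $m_r$ if and only if
\begin{equation}\label{crit}
\sum_{O\ \mathrm{top}}\frac{\vol_O(\mu,u)}{\pi_O}\ne0.
\end{equation}
This condition holds if $r\le2$, or if there is only one top orbit.
\item[(ii)] There is a nonzero homogeneous polynomial $\Theta$ on $\mathfrak t\oplus\CC$, depending only on $G$ and $\lam$, such that whenever $\Theta(\mu,u)\ne0$ the denominator of $P_{w\Si}$ in lowest terms is
\[
\prod_{r\ge1}\Phi_r(t)^{m_r}.
\]
\item[(iii)] If $\lam$ is minuscule and $\mathfrak s\subset\mathfrak t$ is any intersection of root hyperplanes, then (ii) also holds for $\mu\in\mathfrak s$, with a nonzero polynomial on $\mathfrak s\oplus\CC$.
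\end{enumerate}
\end{theorem}

\begin{proof}
(i) We group the terms of Weyl's formula by fixed components, as in the holomorphic Lefschetz formula. The character of $V_{m\lam}$ is
\[
\sum_{\tau\in W\lam}\frac{e^{m\tau}}{\prod_{\al\in\nabla_\tau}(1-e^\al)}.
\]
Put $\xi=(\mu,u)$, and define meromorphic functions
\[
\Psi_O(x)=\sum_{\tau\in O}\frac1{\big(1-\zeta^{a_\tau(\xi)}e^{-a_\tau(x)}\big)\prod_{\al\in\nabla_\tau}\big(1-\zeta^{\al(\xi)}e^{-\al(x)}\big)}.
\]
Summing over $m$ shows that $\sum_O\Psi_O$ is the generating series of these characters, evaluated at $\xi(\zeta)\exp(-x)\in T\times\CC^*$. That series converges where all $a_\tau(x)$ have positive real part, and its value at $x=s\xi$ is $P_{w\Si}(\zeta e^{-s})$.

Near $x=0$, the function $\Psi_O$ has at most simple poles, along the hyperplanes $\al=0$ with $\al\in\nabla(r)$ and the hyperplanes $a_\tau=0$ with $\tau\in O$. It is $W_r$-invariant. A function invariant under a reflection cannot have a simple pole along the mirror, so the poles of the first kind are absent. If $r\nmid a_\tau(\xi)$ on $O$, those of the second kind are absent too, and $\Psi_O$ is holomorphic at $0$.

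Suppose that $r\mid a_\tau(\xi)$ on $O$. Then $\Psi_O\prod_{\tau\in O}a_\tau(x)$ is holomorphic at $0$, and its Taylor series starts with $\pi_O^{-1}\vol_O(x)\prod_{\tau\in O}a_\tau(x)$. Hence
\begin{equation}\label{den}
\vol_O(x)\prod_{\tau\in O}a_\tau(x)\ \text{ is a polynomial},
\end{equation}
and
\[
\Psi_O(s\xi)=\pi_O^{-1}\vol_O(\xi)\,s^{-m_O}+\text{higher powers of }s.
\]
This proves the bound and the criterion~\eqref{crit}.

Let $L\supset T$ be the connected reductive subgroup with roots $\nabla(r)$. The orbit $O$ is the set of extremal weights of an irreducible representation of $L$. The computation just made, for the group $L$ at $\zeta=1$, identifies $\vol_O(\xi)$ with the limit~\eqref{degree} for this representation. (If the representation is one-dimensional, then $\vol_O(\xi)=1/a_\tau$.) So $\vol_O(\xi)$ is a positive rational number. For $r\le2$ the $\pi_O$ are positive as well, and the last assertion of (i) follows.

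(ii) and (iii). Let $\mathfrak s=\mathfrak t$ in case (ii), and let $\mu\in\mathfrak s$. We claim that \emph{if $\tau,\tau'\in W\lam$ agree on $\mathfrak s$, then they lie in the same $W_r$-orbit.} This is trivial in case (ii). In case (iii), the roots vanishing on $\mathfrak s$ form a Levi subsystem contained in $\nabla(r)$, and $\tau-\tau'$ lies in its root lattice. Both weights pair to $0$ or $\pm1$ with every coroot. In each class modulo a root lattice, such weights form a single Weyl group orbit. This proves the claim.

Restrict all functions to $\mathfrak s\oplus\CC$. For a top orbit $O$, the function $\vol_O$ is nonzero and homogeneous of negative degree, so its reduced denominator is not constant. By~\eqref{den} and the claim, these denominators are coprime for different $O$. Therefore the functions $\vol_O$ are linearly independent over $\CC$.

It remains to control the coefficients in~\eqref{crit} uniformly in $r$. We use Mann's theorem~\cite{Ma}: if a sum of at most $K$ roots of unity with nonzero rational coefficients vanishes, and no proper nonempty subsum vanishes, then all ratios of these roots have order dividing the product $M$ of the primes up to $K$. Take $K=|W\lam|\,2^{d|W\lam|}$.

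Suppose that~\eqref{crit} fails for some $r$. Clearing denominators gives
\[
\sum_{O\ \mathrm{top}}\gamma_O\vol_O(\xi)=0,\qquad
\gamma_O=\prod_{O'\ \mathrm{top},\ O'\ne O}\pi_{O'}\ne0.
\]
Expand each $\gamma_O$ as a sum of roots of unity, absorbing signs into the roots. We obtain a vanishing sum of at most $K$ terms with rational coefficients $\vol_O(\xi)$. Partition it into minimal vanishing subsums, and fix a top orbit $O_1$. Since $\gamma_{O_1}\ne0$, in at least one subsum the roots of unity belonging to $O_1$ have nonzero total. Divide that subsum by one of its roots of unity. Mann's theorem gives
\begin{equation}\label{rel}
\sum_{O\ \mathrm{top}}\eta_O\vol_O(\xi)=0,\qquad\eta_{O_1}\ne0,
\end{equation}
where each $\eta_O$ is a sum of at most $K$ roots of unity of order dividing $M$.

By linear independence, $\big(\sum\eta_O\vol_O(x)\big)\prod_{\tau\in W\lam}a_\tau(x)$ is a nonzero homogeneous polynomial on $\mathfrak s\oplus\CC$. It vanishes at $\xi$ by~\eqref{rel}. As $r$ and $\xi$ vary, there are only finitely many possibilities for the subsystem $\nabla(r)$, the set of top orbits and the numbers $\eta_O$. So only finitely many such polynomials occur, and we take $\Theta$ to be their product.
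\end{proof}

\begin{rmk}
Among the admissible $(\mu,u)$ in a box of size $H$, the proportion with $\Theta=0$ is $O(1/H)$. For all the others, the quasi-polynomial $h^0(w\Si,\Oh(m))$ has minimal period $\operatorname{lcm}_\tau a_\tau$. Example~\ref{cancel} shows that the exceptions can be Zariski dense in a hyperplane.
\end{rmk}

\subsection{Hilbert series of sections}
Let $S=\CC[\widetilde\Si][y_1,\dots,y_q]$, where $q\geq0$ and the cone variables $y_j$ have arbitrary positive weights. Let $f_1,\dots,f_c$ be a regular sequence of weighted homogeneous elements of positive degree, and put
\[
R=S/(f_1,\dots,f_c),\qquad X=\Proj R,\qquad n=\dim X=d+q-c.
\]
We call $X$ a \emph{section} of $w\Si$ if $n\ge2$, $X$ is normal, and the points with nontrivial stabiliser in $\CC^*$ have codimension at least two in $X$. This covers the well-formed quasi-smooth quasi-linear sections of $w\Si$ and of cones over it.

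The ring $R$ is then Cohen--Macaulay and regular in codimension one, hence normal. By~\cite{Wa}, $R=\bigoplus_m H^0(X,mD)$ for a Weil divisor $D$, and $R$ is Gorenstein exactly when $K_X\sim kD$ for some $k$. In that case $k=\deg P_X$. Now $R$ is Gorenstein if and only if $S$ is, that is, if and only if $K_\Si=\Oh(-\iota)$ for an integer $\iota$. We assume this from now on, and put
\[
\kappa=d-n-\iota=c-q-\iota.
\]

\begin{theorem}\label{rigid}
Let $X$ be a section of $w\Si$. Suppose that $\kappa\ge0$ and $X$ is klt, or that $\kappa=-1$ and $X$ is canonical. Then
\[
\deg P_X\ge\kappa .
\]
Equality holds if and only if $(X,D)$ is isomorphic to an intersection of the straight variety $(\Si,\Oh(1))$ with $d-n$ hyperplanes.
\end{theorem}

The proof compares the ordinary blowup of $\Spec R$ with the weighted one. The first lemma is a form of subadjunction and does not involve the weights. In it, $S$ has its standard grading, $Y'$ is the blowup of $\Spec S$ at the origin, and $\overline Y$ is the exceptional divisor. Thus $\overline Y$ is the straight projective cone over $\Si$, and $Y'$ is the total space of $\Oh_{\overline Y}(-1)$.

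\begin{lemma}\label{sub}
Let $f_1,\dots,f_c$ be a regular sequence in the maximal ideal of the local ring of $S$ at the origin. Suppose that the quotient $(R,\mm)$ is normal, of dimension $n+1\geq2$. Then every Rees valuation $v$ of $\mm$ satisfies
\begin{equation}\label{subineq}
A_R(v)\le1-(\kappa+1)v(\mm).
\end{equation}
Suppose that equality holds for all of them. Then the linear parts $\bar f_i$ of the $f_i$ form a regular sequence, $\gr_\mm R=S/(\bar f_1,\dots,\bar f_c)$, and all powers of $\mm$ are integrally closed. Moreover the blowup $X'$ of $\mm$ is normal, and is defined in $Y'$ by the $f_i/\varepsilon$, where $\varepsilon$ is a local equation of $\overline Y$.
\end{lemma}

\begin{proof}
The variety $Y'$ is normal and Gorenstein, and $\overline Y$ has discrepancy $\iota+q-1$. Let $Z\subset Y'$ be defined by the functions $g_i=f_i/\varepsilon$. Then $Z$ agrees with $X'$ outside $\overline Y$, and $Z\cap\overline Y$ is defined by the $\bar f_i$.

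Let $\eta$ be a generic point of $X'\cap\overline Y$. Let $I\subset\Oh_{Y',\eta}$ be the ideal of $X'$, let $C=\Oh_{Y',\eta}/I$, and let $\overline C$ be the normalisation of $C$. The $g_i$ need not form a regular sequence. However $I^2$ has height $c$, so by prime avoidance there is a regular sequence $h_i\in g_i+I^2$. Both sequences generate $I$ at the generic point of $X'$. For a local generator $\Omega$ of $\omega_{Y'}$, the forms $\Omega/g_1\cdots g_c$ and $\Omega/h_1\cdots h_c$ have the same Poincar\'e residue $\sigma$ on $X'$.

Duality gives $\omega_C=\operatorname{Hom}(C,\omega_{\Oh_{Y',\eta}/(h)})=J\sigma$, where $J\subset C$ is the image of the colon ideal $(h):I$. As modules of rational forms, we therefore have
\begin{equation}\label{incl}
\omega_{\overline C}\subset\omega_C=J\sigma\subset C\sigma\subset\overline C\sigma.
\end{equation}
So $\ord_v\sigma\le0$ for each Rees valuation $v$ over $\eta$. By adjunction, a generator of $\omega_R$ is a unit times $\varepsilon^{\iota+q-1-c}\sigma=\varepsilon^{-\kappa-1}\sigma$. Since $v(\varepsilon)=v(\mm)$, this proves~\eqref{subineq}.

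If equality always holds, then all inclusions in~\eqref{incl} are equalities. Thus $C$ is normal and $J=C$. The latter gives $I=(h)=(g)+I^2$, so $I=(g)$ by Nakayama's lemma. Hence $Z=X'$ near every $\eta$.

Suppose that $Z$ has components other than $X'$, with union $Z''\subset\overline Y$. The set $Z\cap\overline Y$ is connected, so $Z''$ meets $X'$. The intersection contains no $\eta$, so it has dimension less than $n$. Removing it disconnects $Z$ locally, contrary to the connectedness theorem.

Thus $Z\cap\overline Y$ has dimension $n$. As $S$ is Cohen--Macaulay, the $\bar f_i$ form a regular sequence, and consequently $\gr_\mm R=S/(\bar f_1,\dots,\bar f_c)$. The scheme $Z$ is Cohen--Macaulay and regular in codimension one, so it is normal and equals $X'$. Finally $\gr_\mm R$ has positive depth, so $\mm^j=H^0(X',\mm^j\Oh_{X'})$. This ideal is integrally closed because $X'$ is normal.
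\end{proof}

The second lemma is the standard computation of discrepancies on a cone. We return to the weighted grading of $R$, write $\mm=R_{>0}$, and let $v_0$ be the valuation given by the lowest degree.

\begin{lemma}\label{cone}
Let $v\ne v_0$ be a $\CC^*$-invariant divisor over $\Spec R$, centred at $\mm$. There are an integer $b\ge1$, a divisor $E$ over $X$ and a rational number $\gamma>0$ such that
\begin{equation}\label{coneeq}
A_R(v)=bA_X(E)-k\gamma,\qquad v(\mm)\ge\gamma.
\end{equation}
For $v=v_0$ the same holds with $b=0$ and $\gamma=1$.
\end{lemma}

\begin{proof}
Write $R=\bigoplus H^0(X,mD)s^m\subset\CC(X)(s)$. The restriction of $v$ to $\CC(X)$ is $b\ord_E$, for some divisor $E$ and integer $b\ge0$. By invariance, $v$ is the monomial valuation in $s$ and a local equation of $E$. Put $\gamma=v(s)-b\ord_E(D)$. Then
\[
v(\phi s^m)=m\gamma+b\ord_E(\operatorname{div}\phi+mD)\ge m\gamma\qquad(\phi s^m\in R).
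\]
Equality occurs when $mD$ is Cartier and base point free and $\phi$ is general. Hence $\gamma>0$ and $v(\mm)\ge\gamma$. If $b=0$, then $v=v_0$.

The module $\omega_R$ is generated by $s^{-k}\omega\wedge ds/s$, where $\omega$ is a rational form on $X$ with divisor $kD$. Therefore
\[
A_R(v)=b(1+\ord_E\omega)-kv(s)=bA_X(E)-k\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
A straight linear section has $k=\kappa$ by adjunction. For the rest, we suppose that $k\le\kappa$ and show that $k=\kappa$ and that $X$ is such a section. Let $a=v_0(\mm)$ be the least degree of a generator of $R$.

\emph{Step 1: the two blowups coincide.} The Rees valuations of $\mm$ are $\CC^*$-invariant. For each of them, the two lemmas give
\begin{equation}\label{master}
bA_X(E)-k\gamma\le1-(\kappa+1)v(\mm).
\end{equation}
If $\kappa\ge0$, the right side is at most $-\kappa v(\mm)\le-\kappa\gamma$. As $X$ is klt, this forces $b=0$, $k=\kappa$, $v(\mm)=1$, and equality in~\eqref{master}. In particular $a=1$. If $\kappa=-1$, then \eqref{master} reads $bA_X(E)+|k|\gamma\le1$. As $X$ is canonical, we again get $b=0$, $k=\kappa$ and equality.

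In both cases $v_0$ is the only Rees valuation, and the second part of Lemma~\ref{sub} applies. Hence $\mm^j=R_{\ge ja}$ for all $j$, and $X'$ is the weighted blowup
\[
X'=\Spec_X\bigoplus_{j\ge0}\Oh_X(jD).
\]
Its reduced exceptional divisor is $X$. So $X$ is embedded in $\overline Y$, it is fixed pointwise by $\CC^*$, and $\Oh_{\overline Y}(1)|_X=\Oh_X(aD)$.

\emph{Step 2: $X$ avoids the vertex of $\overline Y$.} Suppose that $p\in X$ lies in the vertex. The local ring of $Y'$ at $p$ is isomorphic to that of $S$ at the origin. The normal variety $X'$ is defined there by $c$ equations. So Lemma~\ref{sub} applies at $p$, with the same $\kappa$. It gives a divisor $v$ centred at $p$ with $A_{X'}(v)\le-\kappa$.

This divisor is invariant, since $p$ is a fixed point, and $v\ne v_0$. The relative canonical divisor of $X'$ over $\Spec R$ is $-(\kappa+1)\overline Y|_{X'}$. By~\eqref{coneeq},
\[
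A_{X'}(v)=A_R(v)+(\kappa+1)v(\mm)\ge bA_X(E)+\gamma.
\]
The last expression is positive, and it exceeds $1$ if $X$ is canonical. This is a contradiction in both cases.

\emph{Step 3: $a=1$.} Suppose that $a\ge2$. By Step 2, $\overline Y$ and $Y'$ are smooth along $X$. Restrict the conormal sequence of $X'\subset Y'$ to $X$:
\[
0\to\Oh_X(-aD)^{c}\to\Omega_{Y'}|_X\to\Omega_{X'}|_X\to0.
\]
It is exact on the left because $X'$ is smooth at the generic point of $X$. It decomposes according to the weights of $\CC^*$, the $i$-th summand on the left having weight $\deg f_i-a$.

By Step 1, the part of weight one of $\Omega_{X'}|_X$ is $\Oh_X(D)$. Also $\Omega_{Y'}|_X=\Omega_{\overline Y}|_X\oplus\Oh_X(aD)$, and the last summand has weight $a\ne1$. In weight one we therefore obtain
\[
0\to\Oh_X(-aD)^{c'}\to\mathcal E\to\Oh_X(D)\to0,
\]
where $\mathcal E$ is a direct summand of the vector bundle $\Omega_{\overline Y}|_X$.

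The sheaf $\Oh_X(D)$ is maximal Cohen--Macaulay because $R$ is Cohen--Macaulay. By this sequence it has locally finite projective dimension, so it is locally free. Since $R$ has depth at least three, $H^1(X,\Oh_X(-(a+1)D))=0$, and the sequence splits. Hence $\Oh_X(-D)$ is a direct summand of $T_{\overline Y}|_X$.

But the complement of the vertex in $\overline Y$ is the total space of $\Oh_\Si(1)^q$. It is homogeneous under $G\ltimes H^0(\Si,\Oh(1))^q$, so its tangent bundle is globally generated. As $H^0(X,-D)=0$, we have a contradiction.

Thus $a=1$, and $R\cong\gr_\mm R=S/(\bar f_1,\dots,\bar f_c)$ with its standard grading. By Step 2, the linear forms $\bar f_i$ have no common zero on the vertex. So $q$ of them eliminate $y_1,\dots,y_q$, and the other $c-q=d-n$ are linear forms on $\Si$.
\end{proof}

The coindex of $\Si$ is $d+1-\iota=\kappa+n+1$, so the theorem has the following consequence.

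\begin{cor}\label{coindex}
Let $X$ be an $n$-dimensional klt section of $w\Si$.
\begin{enumerate}
\item[(i)] If $X$ is Fano, then $\Si$ has coindex at most $n$. If the coindex is $n$ and $X$ is canonical, then $X$ is a straight linear section.
\item[(ii)] If $K_X\sim0$, then $\Si$ has coindex at most $n+1$. If the coindex is $n+1$, then $X$ is a straight linear section.
\end{enumerate}
\end{cor}

\begin{rmk}
Theorem~\ref{rigid} fails for $\kappa=-2$. Give the quadric threefold $x_1x_5=x_2x_4+x_3^2$ the weights $\deg x_i=i$, and cut it by $x_4=x_2^2$. The result is a surface $X_6\subset\PP[1,2,3,5]$ whose only singularity is an $A_4$ point. Here $\kappa=-2$ but $k=-5$.
\end{rmk}

\section{Weighted $G_2$ flag varieties}\label{g2}

\subsection{The Hilbert series}
Let $\al_1$ and $\al_2$ be the short and the long simple root of $G_2$, and let $\lam=3\al_1+2\al_2$. Then $\Si\subset\PP^{13}$ has $d=5$ and $\iota=3$. The six long roots form a single chain
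\[
-\lam>-3\al_1-\al_2>-\al_2>\al_2>3\al_1+\al_2>\lam,
\]
with increasing labels and bonds $1,3,2,3,1$. So \eqref{pos} has $18$ terms over the common denominator $\prod_\tau(1-t^{a_\tau})$. This accounts for the positive coefficients observed in~\cite[\S4]{QS}. In the straight case, counting descents gives the numerator $1+8t+8t^2+t^3$.

\subsection{Examples}
\begin{example}
The Calabi--Yau example of~\cite[\S4]{QS} has $\pr{\al_1}\mu=2$, $\pr{\al_2}\mu=-3$ and $u=4$. This $\mu$ is orthogonal to $\lam$, and the $a_\tau$ are $1,1,4,4,7,7$. For $r=2,4,7$ there is a single top orbit, and $m_r=2$. By Theorem~\ref{lowest}(i), the denominator in lowest terms is $(1-t)^2(1-t^4)^2(1-t^7)^2$. By~\eqref{degree}, $w\Si$ has degree $18/784$. Its section by forms of degrees $5$ and $7$ thus has $D^3=45/56$, as found there.
\end{example}

\begin{example}
For threefolds we have $\kappa=-1$. By Corollary~\ref{coindex}, a Fano threefold section with canonical singularities is a linear section of the straight $G_2$ variety, for any choice of weights, cones and hypersurfaces. In particular there are no new terminal examples. Qureshi~\cite[\S4]{Q3} constructs weighted klt sections with $k=-1$, so ``canonical'' cannot be weakened to ``klt'' in the case $\kappa=-1$ of Theorem~\ref{rigid}.
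\end{example}

\section{Weighted Grassmannians}\label{grass}

\subsection{The Hilbert series}
For $G=\operatorname{GL}(m)$ and $\Si=\Gr(p,m)$, the weight $\lam$ is minuscule and all bonds equal $1$. Write $\mu=(\mu_1,\dots,\mu_m)$. The elements of $W\lam$ are the $p$-element subsets $I$ of $\{1,\dots,m\}$, with $a_I=u+\sum_{i\in I}\mu_i$. Formula~\eqref{mr} becomes
\[
m_r=1+\max_{r\mid a_I}\#\{(i,j):\ i\in I,\ j\notin I,\ \mu_i\equiv\mu_j\bmod r\}
\]
when $r$ divides some $a_I$. By Theorem~\ref{lowest}(iii), these are the exact pole orders outside a hypersurface, for any prescribed pattern of equalities among the $\mu_i$.

\subsection{Examples}
\begin{example}\label{cancel}
Take $\Gr(2,5)$ with $\mu=(4,8,2,10,3)$ and $u=0$, and let $r=12$. The set $\nabla(12)$ is empty. The only weights divisible by $12$ are $a_{\{1,2\}}=a_{\{3,4\}}=12$. So $m_{12}=1$, and there are two top orbits, each with $\vol_O=1/12$.

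Put $\zeta=e^{2\pi i/12}$, $z_j=\zeta^{\mu_j}$ and $c_j=z_j+z_j^{-1}$. Then $z_1z_2=z_3z_4=1$ and $(c_1,\dots,c_5)=(-1,-1,1,1,0)$. Hence
\[
\pi_{\{1,2\}}=\prod_{j=3,4,5}z_j(c_j-c_1)=4z_5,\qquad
\pi_{\{3,4\}}=\prod_{j=1,2,5}z_j(c_j-c_3)=-4z_5.
\]
The sum~\eqref{crit} vanishes. So $P_{w\Si}$ has no pole at $\zeta$, although $w\Si$ has two points with stabiliser of order $12$.

The same calculation applies to every admissible $(\mu,u)$ that is congruent to this one modulo $12$ and satisfies $\mu_1+\mu_2=\mu_3+\mu_4$. These parameters are Zariski dense in a hyperplane. Thus the hypersurface in Theorem~\ref{lowest}(ii) cannot be replaced by a subvariety of higher codimension.
\end{example}

\begin{example}
For threefold sections of $w\Gr(2,m)$ we have $\kappa=m-7$. For $m=6$, the only canonical Fano sections are therefore the straight ones. For $m=7$ there are no klt Fano sections, and the only klt sections with $K_X\sim0$ are straight. For $m\ge8$ there are no klt sections of either kind.

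The spinor tenfold, the Lagrangian Grassmannian $\operatorname{LGr}(3,6)$ and the flag variety $\operatorname{FL}_{1,3}$ of $\operatorname{GL}(4)$, studied in~\cite{CR,Q2}, have coindex $3$, like $\Gr(2,6)$ and the $G_2$ variety. In the weighted versions of all five, every canonical Fano threefold section and every K3 section with Du Val singularities is a straight linear section.
\end{example}

\end{document}
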